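\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{On Smooth Graphons Forced by Finitely Many\\ Homomorphism Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A classical theorem on quasirandom graphs says that a constant graphon is
determined by two homomorphism densities, those of the edge and of the
four-cycle. A graphon that is determined by \emph{finitely many} densities is
called finitely forcible. Lov\'asz and Szegedy proved that no non-constant
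polynomial is finitely forcible, and they asked whether any non-constant
continuous, or even smooth, function is.

We show that the answer is yes. We exhibit a \emph{rational function} that is
forced by the graphs with at most $32$ vertices, and we prove that the finitely
forcible rational functions are dense among all smooth graphons in the
$C^\infty$ topology.

Smoothness does not even restrict what a finitely forcible graphon can contain.
Every smooth kernel becomes finitely forcible after a smooth perturbation that
is arbitrarily small and supported in an arbitrarily thin strip along two sides
of the unit square.
\end{abstract}

\section{Introduction}

In~\cite{cgw} Chung, Graham and Wilson proved that if the edge and the
four-cycle have densities close to $p$ and $p^4$ in a large graph, then every
fixed graph has about the same density there as in a random graph with edge
probability~$p$. The theory of graph limits~\cite{lov12} puts this into a
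general frame. A graphon $W:[0,1]^2\to[0,1]$ is identified by the infinite
vector
\[
\big(t(F,W)\big)_{F\text{ a graph}}
\]
of its homomorphism densities. It is \emph{finitely forcible} if finitely many
entries of this vector determine all the others. Such a graphon is the unique
solution of an extremal problem, namely of minimizing
$\sum_i (t(F_i,\cdot)-t(F_i,W))^2$ for suitable graphs $F_1,\ldots,F_k$.

Lov\'asz and S\'os~\cite{ls08} showed that all step functions are finitely
forcible; see~\cite{gkp} for a bound on the graphs needed. Lov\'asz and
Szegedy~\cite{ls11} found further examples, among them the indicator functions
of regions bounded by monotone polynomial curves. Later constructions have a
non-compact~\cite{gkv} or an infinite-dimensional~\cite{gkk} space of typical
vertices. Finally Cooper, Kr\'al' and Martins~\cite{ckm} proved that every
graphon is a subgraphon of a finitely forcible one, and by Kr\'al', L.~M.
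Lov\'asz, Noel and Sosnovec~\cite{klns} the subgraphon can occupy almost all
vertices.

Apart from the constants, these examples all have jumps, and the jumps are what
the proofs work with. They allow one to tell parts from each other by their
degrees and to use zero-one valued pieces as coordinate systems. On the
continuous side there is a negative result: a finitely forcible kernel of finite
rank is a step function, so no non-constant polynomial is finitely
forcible~\cite{ls11}. Among the open problems that close~\cite{ls11}, Lov\'asz
and Szegedy therefore ask:
\begin{quote}
\emph{Is there a non-constant continuous, or smooth, function on $[0,1]^2$ that
is finitely forcible?}
\end{quote}
As far as we know, this has remained open even for continuous functions. (For
recent work on the infinitesimal variant of finite forcibility, see~\cite{syz}.)

Our method has a parallel in the study by Chen, Flum, Liu and Xun~\cite{cflx} of what
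finitely many homomorphism counts reveal about a finite graph. They use that the
counts of stars determine the degree sequence. Their positive results then rest
on the idea that \emph{a whole family of counts can be folded into a single
count} without loss of information
\cite[Propositions~7.1 and~7.2, Lemma~8.5]{cflx}. They fold finitely many counts
by choosing the test graph to suit the input. We fold infinitely many, and
achieve this by the choice of the graphon.

\subsection*{Our contributions}
In Section~\ref{sec:example} we answer the question by showing that
\begin{equation}\label{eq:example}
W_*(x,y):=\frac{1+x+y}{4}+\frac18\cdot\frac{\partial^2}{\partial x\,\partial y}
\left(\frac{x(1-x)\,y(1-y)}{1+(x-y)^2}\right)
\end{equation}
is a finitely forcible graphon. One identity forces the value of the graphon to
be a given rational function of the degrees of the two vertices. After that, the
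density of a single edge encodes the densities of all stars, and so the degree
distribution. The kernel that does this folding is a Stein kernel, a device
known from goodness-of-fit testing~\cite{csg,llj}.

In Section~\ref{sec:dense} we prove that examples like~\eqref{eq:example} are
dense in the $C^\infty$ topology. The most involved result is in
Section~\ref{sec:universal}:
\begin{itemize}
\item[--] For every smooth kernel $W_0$ and all $k$ and $\eta>0$ there is a
smooth finitely forcible kernel $W$ with $\|W-W_0\|_{C^k}<\eta$ and $W=W_0$ on
$[\eta,1]^2$.
\end{itemize}
The same holds with ``continuous'' for ``smooth'' and $k=0$. This is a
counterpart of the universality theorems of~\cite{ckm,klns} in which the host
graphon is as regular as the graphon it contains. As in~\cite{ckm}, infinitely
much information is stored in one real number. The way it is read out is
different: our kernel stores a description of \emph{itself}, and checks it by
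means of rational functions.

All our kernels are forced among all bounded kernels, which is stronger than
being forced among graphons.

\section{Preliminaries}\label{sec:prel}

We write $\N$ for the set of non-negative integers and $\id$ for the function
$x\mapsto x$ on $[0,1]$. Graphs are finite and simple. Smooth means $C^\infty$.
A function on $[0,1]$ or $[0,1]^2$ is of class $C^r$ if it extends to a $C^r$
function on a neighborhood.

A \emph{kernel} is a bounded, symmetric, measurable function $W:[0,1]^2\to\R$.
It is a \emph{graphon} if its values lie in $[0,1]$. We put
$(Wf)(x):=\int_0^1W(x,y)f(y)\,dy$, so that $W1$ is the degree function. We write
$\langle f,g\rangle:=\int_0^1fg$ and $(f\otimes g)(x,y):=f(x)g(y)$. The
\emph{density} of a graph $F$ in $W$ is
\[
t(F,W):=\int_{[0,1]^{V(F)}}\ \prod_{ij\in E(F)}W(x_i,x_j)\ \prod_{i\in V(F)}dx_i .
\]

\begin{defn}
A kernel $W$ is \emph{forced} by a set of graphs if every kernel $U$ with
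$t(F,U)=t(F,W)$ for all $F$ in this set satisfies $t(F,U)=t(F,W)$ for all
graphs $F$. It is \emph{finitely forcible} if it is forced by a finite set.
\end{defn}

For a measure preserving map $u:[0,1]\to[0,1]$ let $W^u(x,y):=W(u(x),u(y))$.
Clearly $W^u$ and $W$ have the same densities. For $v\in\R^p$ we set
\[
c(v):=\frac1{1+|v|^2}.
\]
The next two lemmas are standard. An argument like the second one is used
in~\cite{ckm}.

\begin{lem}\label{lem:c}
Let $\mu$ be a finite signed measure on $\R^p$ with compact support.
\begin{itemize}
\item[(a)] If $\iint c(v-v')\,d\mu(v)\,d\mu(v')=0$, then $\mu=0$.
\item[(b)] Let $p=2$. The function $f(s,t):=\int c(x-s)\,c(y-t)\,d\mu(x,y)$ is
real analytic on $\R^2$. If it vanishes identically, then $\mu=0$.
\end{itemize}
\end{lem}

\begin{proof}
We have $c(v)=\int_0^\infty e^{-\lambda}e^{-\lambda|v|^2}d\lambda$, and Gaussians
are Fourier transforms of positive densities. So $c$ is the Fourier transform of
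a positive integrable function $\varrho$; in dimension one,
$\varrho(\xi)=\frac12e^{-|\xi|}$. The integral in (a) equals
$\int|\hat\mu|^2\varrho$, and $f$ is the inverse Fourier transform of
$\hat\mu\cdot(\varrho\otimes\varrho)$ up to a constant factor. In both cases we
get $\hat\mu=0$. Finally, $f$ extends holomorphically to
$|\mathrm{Im}\,s|,|\mathrm{Im}\,t|<1$.
\end{proof}

\begin{lem}\label{lem:c4}
Let $U$ be a kernel, let $u:[0,1]\to\R$ be measurable, and let $U'$ be the
conditional expectation of $U$ given $(u(x),u(y))$. If $t(C_4,U')=t(C_4,U)$,
then $U'=U$ almost everywhere.
\end{lem}

\begin{proof}
As operators on $L^2[0,1]$ we have $U'=\Pi U\Pi$, where $\Pi$ is the orthogonal
projection onto the functions of $u$. Moreover $t(C_4,U)=\|U^2\|^2$ in the
Hilbert--Schmidt norm. The operators $U'^2$ and
$\Pi U^2\Pi-U'^2=\Pi U(1-\Pi)U\Pi$ are positive semidefinite. Hence
$\|U'^2\|\le\|\Pi U^2\Pi\|\le\|U^2\|$. Equality gives $U^2=\Pi U^2\Pi$, so
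$U^2(1-\Pi)=0$. As $U$ is self-adjoint, $U(1-\Pi)=0=(1-\Pi)U$, and thus $U=U'$.
\end{proof}

\section{Identities between rooted densities}\label{sec:terms}

Which statements about a kernel are consequences of finitely many densities? We
use the calculus of rooted quantum graphs (see~\cite{lov12,ls11}) in the
following form.

\begin{defn}
A \emph{$k$-term} is a formal real linear combination of graphs with $k$
distinguished vertices, the \emph{roots}. Its value $\tau^U(x_1,\ldots,x_k)$ in a
kernel $U$ is defined like the density, except that we do not integrate over the
roots. A function is \emph{definable in $W$} if it equals $\tau^W$ for some term
$\tau$.
\end{defn}

The constants and $U(x,y)$ are values of terms. Terms are closed under linear
combinations, under adding and permuting roots, and under integration over a
root. They are also closed under products, \emph{provided that no pair of roots
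is adjacent in both factors}. All these operations commute with evaluation in
every kernel. For example, polynomials in definable functions of one variable
are definable, and with $f$ also $Wf$ is definable. The square $W(x,y)^2$ is not
available, as it would need a double edge.

\begin{lem}\label{lem:transfer}
Let $\tau$ be a term with at most two roots whose graphs have at most $a$
non-root vertices. Assume that $U$ and $W$ have the same densities of all graphs
with at most $4a+4$ vertices.
\begin{itemize}
\item[(a)] If $\tau$ has no roots, then $\tau^U=\tau^W$.
\item[(b)] If $\tau^W=0$ almost everywhere, then $\tau^U=0$ almost everywhere.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is immediate. For (b) we may assume that there are two roots. The number
\[
\int\tau^U(x,y)\,\tau^U(x,y')\,\tau^U(x',y)\,\tau^U(x',y')\,dx\,dx'\,dy\,dy'
\]
is the value of a $0$-term with at most $4a+4$ vertices, since the four factors
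use four different pairs of roots. It is also the squared Hilbert--Schmidt norm
of $\tau^U(\tau^U)^*$. So it vanishes if and only if $\tau^U=0$ almost
everywhere.
\end{proof}

In each proof below we apply this lemma to finitely many terms that depend only
on $W$. We call $U$ a \emph{rival} of $W$ if it has the same densities as $W$ for
all graphs small enough to be needed for these terms. To see that $W$ is finitely
forcible it suffices to show that every rival equals $W^u$ almost everywhere for
some measure preserving $u$.

\section{A finitely forcible rational function}\label{sec:example}

\begin{theo}\label{thm:example}
The function $W_*$ in~\eqref{eq:example} is a non-constant graphon. It is forced
by the graphs with at most $32$ vertices.
\end{theo}

We prove a more general statement, which we need again in the next section. For
$\ell\ge1$ consider the differential operator of Rodrigues' formula,
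\[
Lf:=\frac{d^\ell}{dx^\ell}\big(x^\ell(1-x)^\ell f(x)\big),
\qquad\text{and set}\qquad K_\ell(x,y):=L_xL_y\,c(x-y).
\]
Then $K_\ell$ is a symmetric rational function on $\R^2$ with denominator
$(1+(x-y)^2)^{2\ell+1}$. Integrating by parts $\ell$ times we get
\begin{equation}\label{eq:orth}
\int_0^1p\cdot Lf=0\quad\text{and hence}\quad K_\ell\,p=0
\qquad\text{for all polynomials $p$ of degree less than $\ell$.}
\end{equation}
The following lemma folds infinitely many moments into one number.

\begin{lem}\label{lem:stein}
Let $\nu$ be a probability measure on $\R$ with compact support. Assume that its
moments of degree less than $\ell$ are those of the uniform distribution on
$[0,1]$ and that $\iint K_\ell\,d\nu\,d\nu=0$. Then $\nu$ is the uniform
distribution on $[0,1]$.
\end{lem}

\begin{proof}
From $c(x-y)=\frac12\int e^{-|\xi|}e^{i\xi x}e^{-i\xi y}d\xi$ we obtain
\[
\iint K_\ell\,d\nu\,d\nu
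=\frac12\int_\R e^{-|\xi|}\,\Big|\int L(e^{i\xi x})\,d\nu(x)\Big|^2d\xi .
\]
So the inner integral, an entire function of $\xi$, vanishes identically. Its
derivatives at $0$ give $\int L(x^j)\,d\nu=0$ for all $j\in\N$.
By~\eqref{eq:orth} the uniform distribution satisfies the same equations. The
polynomial $L(x^j)$ has degree exactly $\ell+j$. Thus the two measures have the
same moments of all degrees. As their supports are compact, they are equal.
\end{proof}

\begin{prop}\label{pro:rational}
Let $W=P+\delta K_\ell$ on $[0,1]^2$, where $P$ is a symmetric polynomial and
$\delta\ne0$. If $\id$ is definable in $W$, then $W$ is finitely forcible.
\end{prop}

\begin{proof}
Let $U$ be a rival. Fix a term that defines $\id$ in $W$, let $u$ be its value in
$U$, and let $\nu$ be the distribution of the bounded function $u$. Write
$K_\ell=N/Q$ with $Q=(1+(x-y)^2)^{2\ell+1}$ and a polynomial $N$. The function
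\begin{equation}\label{eq:identity}
Q\big(u(x),u(y)\big)\cdot\Big(U(x,y)-P\big(u(x),u(y)\big)\Big)
-\delta N\big(u(x),u(y)\big)
\end{equation}
is the value in $U$ of a $2$-term that vanishes in $W$. So it is zero by
Lemma~\ref{lem:transfer}. As $Q$ has no real zero,
\begin{equation}\label{eq:Urational}
U(x,y)=(P+\delta K_\ell)\big(u(x),u(y)\big)\quad\text{almost everywhere.}
\end{equation}
The moments of $\nu$ are values of $0$-terms. So we may assume that those of
degree at most $\max\{\ell-1,\deg P\}$ agree with the moments of the uniform
distribution. Then $\iint P\,d\nu\,d\nu=\iint P\,dx\,dy$. Now we compare the edge
densities of $U$ and $W$. By~\eqref{eq:Urational} and~\eqref{eq:orth},
\[
\iint K_\ell\,d\nu\,d\nu=\int_0^1\!\!\int_0^1K_\ell\,dx\,dy=0 .
\]
By Lemma~\ref{lem:stein} the map $u$ is measure preserving,
and~\eqref{eq:Urational} says that $U=W^u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
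We have $W_*=(1+x+y)/4+K_1/8$. With $w(x):=x(1-x)$,
\[
K_1(x,y)=w'(x)w'(y)\,c(x-y)+\big(w(x)w'(y)-w'(x)w(y)\big)\,c'(x-y)-w(x)w(y)\,c''(x-y).
\]
On $[0,1]$ we have $|w|\le\frac14$ and $|w'|\le1$, while $|c|,|c'|\le1$ and
$|c''|\le2$. So $|K_1|<2$ and $0<W_*<1$. By~\eqref{eq:orth} the degree function
is $(3+2x)/8$. Hence $W_*$ is not constant, $\id=4\,W_*1-\frac32$ is definable,
and Proposition~\ref{pro:rational} applies.

In its proof $Q$ and $N$ have degree at most $6$, and each factor $u$ needs at
most one non-root vertex. So the graphs in~\eqref{eq:identity} have at most $7$
non-root vertices, and Lemma~\ref{lem:transfer} uses graphs with at most $32$
vertices. The only other constraint is the edge density, which also gives the
first moment of $\nu$.
\end{proof}

\section{On the way to arbitrary kernels}\label{sec:dense}

The degree function of a general kernel is not injective. In this section we show
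that a small perturbation makes $\id$ definable all the same. As a first
consequence we get:

\begin{theo}\label{thm:dense}
Let $W_0$ be a kernel of class $C^k$ with $k\in\N$, and let $\eta>0$. There is a
finitely forcible kernel $W$ with $\|W-W_0\|_{C^k}<\eta$ that is a rational
function without real poles.
\end{theo}

Fix $m\in\N$, a non-constant polynomial $d$, and a smooth function $\omega\ge0$
on $[0,1]$ that is not identically zero. A \emph{correction} is a kernel of the
form
\[
\sum_{i=0}^m\big(a_i\otimes\omega d^i+\omega d^i\otimes a_i\big)
\]
with continuous functions $a_i$. The Gram matrix
$(\int\omega d^{i+j})_{0\le i,j\le m}$ is positive definite. So there are linear
combinations $\gamma_0,\ldots,\gamma_m$ of the $\omega d^i$ with
$\langle\gamma_i,d^j\rangle=1$ for $i=j$ and $0$ otherwise. Let
$\epsilon_0,\ldots,\epsilon_m$ be continuous functions such that the matrix
$(\langle\epsilon_i,d^j\rangle)$ is symmetric. Then
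\[
E[\epsilon_0,\ldots,\epsilon_m]:=
\sum_i(\epsilon_i\otimes\gamma_i+\gamma_i\otimes\epsilon_i)
-\sum_{i,j}\langle\epsilon_i,d^j\rangle\,\gamma_i\otimes\gamma_j
\]
is a correction, and one checks directly that
\begin{equation}\label{eq:corr}
E[\epsilon_0,\ldots,\epsilon_m]\,d^j=\epsilon_j\qquad\text{for }0\le j\le m.
\end{equation}
It depends linearly on the $\epsilon_i$, and continuously in every $C^k$ norm.
For a function $h$ we write $h^\perp$ for $h$ minus its orthogonal projection
onto the span of $1,d,\ldots,d^m$.

\begin{lem}\label{lem:generate}
Let $d,q_1,q_2\in\R[x]$ with $d$ non-constant. There are arbitrarily small
$\lambda_1,\lambda_2\in\R$ such that
$\R[d,\,q_1+\lambda_1x,\,q_2+\lambda_2x]=\R[x]$.
\end{lem}

\begin{proof}
Let $n:=\deg d$. The ring $\R[x]$ is a free module over the polynomial ring
$\R[d]$ with basis $1,x,\ldots,x^{n-1}$. For $q\in\R[x]$ let $D(q)\in\R[d]$ be
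the determinant of the matrix that expresses $1,q,\ldots,q^{n-1}$ in this basis.
By Cramer's rule, $D(q)\cdot\R[x]\subseteq\R[d,q]$.

As a polynomial in $\lambda$, the determinant $D(q+\lambda x)$ has leading
coefficient $D(x)=1$. So $D_1:=D(q_1+\lambda_1x)$ is non-zero for all but
finitely many $\lambda_1$. For the same reason, for all but finitely many
$\lambda_2$ the polynomial $D_2:=D(q_2+\lambda_2x)$ vanishes at no complex root
of $D_1$. Then $D_1$ and $D_2$ are coprime in $\R[d]$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:coordinate}
Let $W_0$ be a kernel of class $C^r$, where $0\le r\le\infty$, and let $k\le r$
be finite. Let $m\ge2$, and let $\omega$ be as above. There are a kernel $W_1$ of
class $C^r$, arbitrarily close to $W_0$ in the $C^k$ norm, and a non-constant
polynomial $d$ such that:
\begin{itemize}
\item[(a)] $W_11=d$, and $W_1d^i$ is a polynomial for all $i\le m$;
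\item[(b)] $\id$ is a polynomial in $d$, $W_1d$ and $W_1d^2$;
\item[(c)] $W_1-W_0$ is a correction.
\end{itemize}
If $W_0$ is a polynomial and $\omega=1$, then $W_1$ is a polynomial.
\end{lem}

\begin{proof}
Choose a non-constant polynomial $d$ close to $W_01$. By~\eqref{eq:corr} for
$m=0$, a small correction turns $W_0$ into a kernel $W'$ with $W'1=d$. The size
of this correction depends only on $\omega$ and $d-W_01$.

Now $d$ and the functions $\gamma_i$ are fixed. For $1\le i\le m$ choose a
polynomial $q_i$ close to $W'd^i$. By Lemma~\ref{lem:generate} we may assume that
$\R[d,q_1,q_2]=\R[x]$. Put $\epsilon_0:=0$ and $\epsilon_i:=(q_i-W'd^i)^\perp$.
All inner products $\langle\epsilon_i,d^j\rangle$ vanish, so we can set
$W_1:=W'+E[\epsilon_0,\ldots,\epsilon_m]$. Then $W_11=d$, and $W_1d^i$ differs
from $q_i$ by a polynomial in $d$. This gives (a) and (b). The other statements
are clear from the construction.
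\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Approximate $W_0$ by a symmetric polynomial and apply Lemma~\ref{lem:coordinate}
with $\omega=1$ and $m=2$. We get polynomials $W_1$ and $d$. Take $\ell>2\deg d$
and put $W:=W_1+\delta K_\ell$ with a small $\delta>0$. By~\eqref{eq:orth} we
have $Wd^i=W_1d^i$ for $i\le2$. So $d=W1$, $W_1d$ and $W_1d^2$ are definable in
$W$, and then so is $\id$. Now apply Proposition~\ref{pro:rational}.
\end{proof}

\section{A local perturbation makes every smooth kernel finitely forcible}
\label{sec:universal}

\begin{theo}\label{thm:universal}
Let $W_0$ be a kernel of class $C^r$, where $0\le r\le\infty$. Let $k\le r$ be
finite and $0<\eta<1$. There is a finitely forcible kernel $W$ of class $C^r$
such that
\[
\|W-W_0\|_{C^k}<\eta\qquad\text{and}\qquad W=W_0\ \text{ on }[\eta,1]^2 .
\]
\end{theo}

\begin{cor}\label{cor:universal}
Let $W_0$ be a smooth graphon with values in $(0,1)$, and let $0<\eta<1$. There
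is a smooth finitely forcible graphon $W$ with
$W\big(\eta+(1-\eta)x,\ \eta+(1-\eta)y\big)=W_0(x,y)$ for all $x,y\in[0,1]$.
\end{cor}

\begin{proof}
Move $W_0$ to $[\eta,1]^2$ and extend it to a smooth symmetric function on
$[0,1]^2$. Blending it with the constant $\frac12$ outside a small neighborhood
of $[\eta,1]^2$, we keep all values in $(0,1)$. Now apply
Theorem~\ref{thm:universal} with a sufficiently small bound.
\end{proof}

We first describe the plan. By Lemma~\ref{lem:c}(b) a kernel is determined by its
transform $\iint W(x,y)\,c(x-s)\,c(y-t)\,dx\,dy$. The transform in turn is
determined by very precise values at points $(s_n,t_n)$ that approach the origin
along a flat curve. We fold these values into one real number $\phi$, from which
they reappear as $\cos(2^n\phi)$. (The use of such lacunary sequences as
universal formulas is well known; compare~\cite{bos}.) A small interval $J_n$ of
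vertices carries the $n$th value together with a tolerance. One constraint makes
each interval hand its data on to the next, and another one compares the data
with the transform. Since the data are themselves part of $W$, we have to choose
$\phi$ by a fixed point argument.

\subsection*{The sequences}
For $n\in\N$ and a parameter $\phi\in\R$ let
\[
s_n:=2^{-2^n},\quad t_n:=2^{-3^n},\quad y_n:=\cos(2^n\theta),\quad
z_n:=\cos(2^n\phi),\quad e_n:=\sqrt{450\,(1+y_n)} .
\]
Here $\theta:=\pi\sum_{j\ge1}2^{-n_j}$, where $n_1:=1$ and $n_{j+1}:=5^{n_j}$.
The numbers $e_n\le30$ are the tolerances.

\begin{lem}\label{lem:tolerance}
If $n$ is none of the $n_j$, then $e_n\ge15$. For every $j$,
\[
30\cdot2^{n_j-n_{j+1}}\le e_{n_j}\le30\pi\cdot2^{n_j-n_{j+1}} .
\]
\end{lem}

\begin{proof}
Modulo $2\pi$ we have $2^n\theta\equiv\pi\sum_{n_i\ge n}2^{n-n_i}$. In the first
case this lies in $[0,2\pi/3]$, so $y_n\ge-\frac12$. For $n=n_j$ it equals
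$\pi+\zeta$ with $\pi2^{n_j-n_{j+1}}\le\zeta\le2\pi2^{n_j-n_{j+1}}$. Then
$e_n=30\sin(\zeta/2)$, and $\zeta/\pi\le\sin(\zeta/2)\le\zeta/2$.
\end{proof}

The points $\sigma_n:=(s_n,\,t_n,\,s_ny_n,\,s_nz_n)\in\R^4$ satisfy
$\sigma_{n+1}=\Phi(\sigma_n)$ for the polynomial map
\[
\Phi(S,T,Y,Z):=(S^2,\ T^3,\ 2Y^2-S^2,\ 2Z^2-S^2).
\]

\subsection*{The kernel}
Multiplication by a non-zero constant preserves finite forcibility. So we may
assume that $\sup|W_0|<1$. Fix a closed interval $J\subseteq(0,\eta)$ of positive
length. Let $\chi$ be a smooth function that is $1$ on $J$ and $0$ on $[\eta,1]$,
and put $\hat\chi(x,y):=\chi(x)+\chi(y)-\chi(x)\chi(y)$. Let $\omega\ge0$ be
smooth, not identically zero, and zero on $J\cup[\eta,1]$.

Choose a symmetric polynomial $P$ close to $W_0$, and apply
Lemma~\ref{lem:coordinate} with $m=11$ to the kernel $W_0+\hat\chi\cdot(P-W_0)$.
We obtain a polynomial $d$ and a kernel $W_1$ with
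\[
\|W_1-W_0\|_{C^k}<\eta/2,\qquad \sup|W_1|<1,\qquad W_1=W_0\ \text{ on }[\eta,1]^2 .
\]

Let $J_0,J_1,\ldots$ be the intervals obtained by taking the right half of $J$,
then the right half of the rest, and so on. Fix smooth functions
$\psi,\beta:\R\to[0,1]$ supported in $(0,1)$ such that $\beta\ne0$ and $\psi=1$
on the support of $\beta$. Let $\psi_n$ and $\beta_n$ be their copies under the
increasing affine map from $[0,1]$ onto $J_n$. Besides $\phi$ we use a parameter
$\rho=(\rho_n)\in[0,30]^\N$. We define
\[
\sigma=(S,T,Y,Z):=\sum_n\sigma_n\psi_n,\qquad R:=\sum_ns_n\rho_n\psi_n,\qquad
B:=\sum_ns_n\beta_n,\qquad A:=\beta_0 .
\]
Next let
\begin{align*}
Q(x,y):={}&\prod_{X\in\{S,T\}}\big(1+(y-X(x))^2\big)\big(1+(x-X(y))^2\big)
\cdot\prod_{v,v'\in\{\sigma,\,\Phi\circ\sigma\}}\big(1+|v(x)-v'(y)|^2\big),\\
M_{ij}(x):={}&\int_0^1Q(x,y)\,\omega(y)\,d(y)^{i+j}\,dy\quad(0\le i,j\le m),\qquad
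\Delta(x):=\det\big(M_{ij}(x)\big).
\end{align*}
The function $Q$ is symmetric and at least $1$. Hence $\Delta$ lies between two
positive constants that do not depend on $\phi$. Finally set
\[
b:=\Delta B,\qquad w_n:=\int_0^1\Delta^2\beta_n^2,\qquad
H:=\sum_{n\ge1}s_n\frac{w_{n-1}}{w_n}\,\psi_n .
\]
We call the nine functions $S,T,Y,Z,R,B,A,H,\omega$ the \emph{registers}. We
denote them by $h_3,\ldots,h_{11}$, and we put $h_0:=h_1:=h_2:=0$.

In each of the above series the $n$th coefficient is $O(s_n)$, while the $C^p$
norms of $\psi_n$ and $\beta_n$ are $O(2^{np})$. So the registers are smooth, and
each of their $C^p$ norms is bounded independently of $\phi$ and $\rho$.

Let $V:=\hat\chi/Q$ and $\epsilon_i:=h_i^\perp-Vd^i$. The matrix of the numbers
$\langle\epsilon_i,d^j\rangle=-\langle Vd^i,d^j\rangle$ is symmetric. For
$\delta>0$ we can therefore define
\[
W:=W_1+\delta\,\big(V+E[\epsilon_0,\ldots,\epsilon_m]\big).
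\]
This kernel is of class $C^r$ and equals $W_0$ on $[\eta,1]^2$. If $\delta$ is
small, then $\|W-W_0\|_{C^k}<\eta$ and $|W|\le1$ for all $\phi$ and $\rho$.

\begin{lem}\label{lem:definable}
We have $W1=d$. The function $\id$, the registers, $b$, and $b(x)/Q(x,y)$ are
definable in $W$.
\end{lem}

\begin{proof}
By~\eqref{eq:corr}, $Wd^i=W_1d^i+\delta h_i^\perp$ for $i\le m$. In particular
$W1=d$, so all $Wd^i$ are definable. For $i\le2$ they equal $W_1d^i$. Thus $\id$
is definable by Lemma~\ref{lem:coordinate}(b), and with it every polynomial. For
$i\ge3$ the function $Wd^i$ differs from $\delta h_i$ by a polynomial. So the
registers are definable.

It follows that $Q$ is defined by a term in which the roots are not adjacent.
Hence the $M_{ij}$, $\Delta$ and $b$ are definable. For $x\in J$ we have
$\hat\chi(x,y)=1$ and $\omega(x)=0$. So there are functions $a_i$ such that the
definable function $\Psi(x,y):=B(x)\big(W(x,y)-P(x,y)\big)$ satisfies
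\begin{equation}\label{eq:row}
\Psi(x,y)=\frac{\delta B(x)}{Q(x,y)}+\omega(y)\sum_{i=0}^mB(x)a_i(x)\,d(y)^i .
\end{equation}
Consequently, for each $j\le m$ the function
\[
\int_0^1\big(Q(x,y)\Psi(x,y)-\delta B(x)\big)\,d(y)^j\,dy
=\sum_{i=0}^mM_{ij}(x)\,B(x)a_i(x)
\]
is definable. By Cramer's rule so are the functions $\Delta Ba_i$. Now
multiply~\eqref{eq:row} by $\Delta(x)$ and solve for $b(x)/Q(x,y)$.
\end{proof}

\subsection*{The choice of the parameters}
The values that $W$ has to store are
\[
g_n=g_n(\phi,\rho):=\int_0^1\!\!\int_0^1W(x,y)\,c(x-s_n)\,c(y-t_n)\,dx\,dy\ \in[-1,1].
\]

\begin{lem}\label{lem:fixed}
If $\delta$ is small enough, there are $\phi$ and $\rho$ such that
\begin{equation}\label{eq:self}
(g_n-z_n)^2+\rho_n^2=e_n^2\qquad\text{for all }n\in\N .
\end{equation}
\end{lem}

\begin{proof}
The set $[0,30]^\N$ is complete under the metric
$\|\rho-\rho'\|:=\sup_ns_n|\rho_n-\rho'_n|$. In the supremum norm, $R$ is a
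$1$-Lipschitz function of $\rho$. As $2^ns_n\le1$, also $Z$ is a $1$-Lipschitz
function of $\phi$. Hence $Q$, $V$ and $\Delta$ are Lipschitz functions of
$\phi$. So is $H$, because $w_n/\int\beta_n^2$ is an average of $\Delta^2$. The
other registers do not depend on the parameters, and no Lipschitz constant
depends on $\delta$. Thus for small $\delta$ and all $n$,
\begin{equation}\label{eq:lip}
|g_n(\phi,\rho)-g_n(\phi',\rho')|\le\tfrac14\big(|\phi-\phi'|+\|\rho-\rho'\|\big).
\end{equation}
The function $F_n(t):=\big(e_n^2-\min\{t^2,e_n^2/4\}\big)^{1/2}$ is $1$-Lipschitz
and has values in $[0,30]$. By~\eqref{eq:lip}, for fixed $\phi$ the map
\[
\rho\mapsto\Big(F_n\big(g_n(\phi,\rho)-\cos(2^n\phi)\big)\Big)_{n\in\N}
\]
is a contraction. Let $\rho(\phi)$ be its fixed point, and write $g_n(\phi)$ for
$g_n(\phi,\rho(\phi))$.

\medskip\noindent\textit{Claim.} Each function $g_n(\phi)$ is $1$-Lipschitz.

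\smallskip\noindent\textit{Proof of the Claim:} Let
$\kappa:=\sup_n|g_n(\phi)-g_n(\phi')|$. The fixed point equations and
$2^ns_n\le1$ give $\|\rho(\phi)-\rho(\phi')\|\le\kappa+|\phi-\phi'|$.
By~\eqref{eq:lip}, $\kappa\le\frac14(\kappa+2|\phi-\phi'|)$.\hfill$\dashv$

\medskip
It remains to find a $\phi$ with $|g_n(\phi)-\cos(2^n\phi)|\le e_n/2$ for all
$n$, for then $\rho(\phi)$ satisfies~\eqref{eq:self}. By
Lemma~\ref{lem:tolerance} the inequality is automatic unless $n$ is one of the
$n_j$.

We choose closed intervals $I_1\supseteq I_2\supseteq\cdots$, where $I_j$ has
length $2\pi2^{-n_j}$ and $I_1$ is arbitrary. On $I_j$ the function
$\cos(2^{n_j}\phi)$ takes both values $1$ and $-1$. So it equals $g_{n_j}(\phi)$
at some point of $I_j$. Let $I_{j+1}$ contain this point. For the common point
$\phi$ of all the intervals, the Claim and Lemma~\ref{lem:tolerance} yield
\[
|g_{n_j}(\phi)-\cos(2^{n_j}\phi)|\le(1+2^{n_j})\cdot2\pi2^{-n_{j+1}}
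\le4\pi\cdot2^{n_j-n_{j+1}}\le e_{n_j}/2 .\qedhere
\]
\end{proof}

\subsection*{The rivals}
\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Fix $\delta$, $\phi$ and $\rho$ as in Lemma~\ref{lem:fixed}. We must show that
$W$ is finitely forcible. Fix terms for the functions in
Lemma~\ref{lem:definable}, and let $U$ be a rival. We write $u$ for the value in
$U$ of the term for $\id$, and $\tilde b,\tilde\sigma,\tilde S,\ldots$ for the
values in $U$ of the terms for $b,\sigma,S,\ldots$\,. Let $\tilde Q\ge1$ be given
by the formula for $Q$ with $u(x),u(y),\tilde\sigma$ in place of $x,y,\sigma$.

The identity $Q\cdot(b(x)/Q)=b(x)$ carries over to $U$ by
Lemma~\ref{lem:transfer}. So the term for $b(x)/Q(x,y)$ has the value
$\tilde b(x)/\tilde Q(x,y)$ in $U$. Multiplying by the other factors of $Q$, we
obtain:
\begin{itemize}
\item[$(*)$] For each of the eight factors $q$ in the definition of $Q$ there is
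a $2$-term with value $b(x)/q(x,y)$ in $W$ and value $\tilde b(x)/\tilde q(x,y)$
in $U$, where $\tilde q$ is the corresponding factor of $\tilde Q$.
\end{itemize}

\noindent\textit{Claim 1.} For every $n$ the set
$X_n:=\{x\mid\tilde b(x)\ne0,\ \tilde\sigma(x)=\sigma_n\}$ has positive measure.

\smallskip\noindent\textit{Proof of Claim 1:} In $W$ we have
$A\cdot(\sigma-\sigma_0)=0$ and $\int A^2b^2>0$. Both statements carry over to
$U$. This is the case $n=0$.

For the induction step consider the signed measure
\[
\mu:=(\Phi\circ\sigma)_*\big(b^2S^4\,dx\big)-\sigma_*\big(b^2H\,dx\big)
\]
on $\R^4$, where $f_*$ denotes the image under $f$. Both parts are concentrated
on $\{\sigma_1,\sigma_2,\ldots\}$. At $\sigma_{n+1}$ the first part has mass
$s_n^6w_n$, and the second has mass $s_{n+1}^3w_n=s_n^6w_n$. So $\mu=0$.

Define $\tilde\mu$ in the same way from $U$. The integral
$\iint c(v-v')\,d\mu(v)\,d\mu(v')$ expands into four integrals over $[0,1]^2$. By
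$(*)$ it is the value in $W$ of a $0$-term, whose value in $U$ is the same
integral for $\tilde\mu$. So the latter is zero, and $\tilde\mu=0$ by
Lemma~\ref{lem:c}(a).

If $X_n$ has positive measure, then the first part of $\tilde\mu$, a non-negative
measure, has an atom at $\Phi(\sigma_n)=\sigma_{n+1}$. Hence the second part has
one too, and $X_{n+1}$ has positive measure.\hfill$\dashv$

\medskip
Let $\tilde g_n:=\iint U(x,y)\,c(u(x)-s_n)\,c(u(y)-t_n)\,dx\,dy$.

\medskip\noindent\textit{Claim 2.} For every $n$ we have $|\tilde g_n-g_n|\le2e_n$.

\smallskip\noindent\textit{Proof of Claim 2:} By $(*)$ the function
\[
G(v):=\int_0^1\!\!\int_0^1 b(v)\,c\big(x-S(v)\big)\cdot W(x,y)\cdot
b(v)\,c\big(y-T(v)\big)\,dx\,dy
\]
is definable in $W$, since the three factors use three different pairs of roots.
If $v\in J_n$ and $b(v)\ne0$, then $\sigma(v)=\sigma_n$, $R(v)=s_n\rho_n$ and
$G(v)=b(v)^2g_n$. If $b(v)=0$, then $G(v)=0$. So~\eqref{eq:self} gives the
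identity
\[
(S\,G-b^2Z)^2+b^4R^2=450\,b^4\,S\,(S+Y).
\]
It carries over to $U$. Almost everywhere on $X_n$ we have
$\tilde G=\tilde b^2\tilde g_n$, again by $(*)$. By Claim~1 we may evaluate the
identity at such a point. Dividing by $\tilde b^4s_n^2$ we get
$(\tilde g_n-z_n)^2\le e_n^2$. By~\eqref{eq:self} also
$(g_n-z_n)^2\le e_n^2$.\hfill$\dashv$

\medskip\noindent\textit{Claim 3.} The image of $U(x,y)\,dx\,dy$ under
$(x,y)\mapsto(u(x),u(y))$ is $W(x,y)\,dx\,dy$.

\smallskip\noindent\textit{Proof of Claim 3:} Let $f$ be the function of
Lemma~\ref{lem:c}(b) for the difference of the two measures. Then
$f(s_n,t_n)=\tilde g_n-g_n$. Assume that $f$ is not identically zero. As $f$ is
analytic, there are $p,p'\in\N$ and $a\ne0$ such that near the origin
\[
f(s,t)=t^{p'}\big(a\,s^p+O(|s|^{p+1})+O(|t|)\big).
\]
Since $t_n=o(s_n^p)$, for large $n$ we obtain
$|f(s_n,t_n)|\ge\frac12|a|\,s_n^pt_n^{p'}\ge2^{-4^n}$. On the other hand, if $n$
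is one of the $n_j$, then $|f(s_n,t_n)|\le60\pi\cdot2^{\,n-5^n}$ by Claim~2 and
Lemma~\ref{lem:tolerance}. This is a contradiction for large $j$. So $f=0$, and
Lemma~\ref{lem:c}(b) gives the claim.\hfill$\dashv$

\medskip
Let $\nu$ be the distribution of $u$. The identity $W1=d$ carries over to $U$ as
$U1=d\circ u$. Taking marginals in Claim~3, we see that $\nu$ and the uniform
distribution on $[0,1]$ agree after multiplication by the polynomial $d$. So they
agree outside the finitely many roots of $d$. As both are probability measures
and the uniform distribution gives these roots no mass, they are equal. Thus $u$
is measure preserving.

Now Claim~3 says that $W^u$ is the conditional expectation of $U$ given
$(u(x),u(y))$. Moreover $t(C_4,W^u)=t(C_4,W)=t(C_4,U)$. By Lemma~\ref{lem:c4},
$U=W^u$ almost everywhere. We have used only finitely many terms, so $W$ is
finitely forcible.
\end{proof}

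\section{Conclusions}

Finitely many homomorphism densities can force a non-constant smooth graphon, and
even a rational function. This answers the question of Lov\'asz and Szegedy. The
finitely forcible rational functions are dense in the $C^\infty$ topology, as are
the non-constant polynomials, none of which is finitely forcible. Moreover, every
smooth graphon with values in $(0,1)$ fills almost all of a smooth finitely
forcible graphon. Here smooth cannot be replaced by real analytic, since an
analytic kernel is determined by its restriction to $[\eta,1]^2$.

We do not know which rational functions are finitely forcible; a simple test case
is $1/(1+x+y)$. In Theorems~\ref{thm:dense} and~\ref{thm:universal} the size of
the forcing graphs depends on the degrees of the approximating polynomials. It
would be interesting to know whether graphs of a fixed size suffice.

\begin{thebibliography}{99}

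\bibitem{bos} M.~Boshernitzan. Universal formulae and universal differential
equations. \emph{Annals of Mathematics}, 124:273--291, 1986.

\bibitem{cflx} Y.~Chen, J.~Flum, M.~Liu, and Z.~Xun. On algorithms based on
finitely many homomorphism counts. arXiv preprint, 2021. Conference version in
\emph{MFCS 2022}.

\bibitem{cgw} F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson. Quasi-random
graphs. \emph{Combinatorica}, 9:345--362, 1989.

\bibitem{csg} K.~Chwialkowski, H.~Strathmann, and A.~Gretton. A kernel test of
goodness of fit. In \emph{ICML 2016}.

\bibitem{ckm} J.~W. Cooper, D.~Kr\'al', and T.~L. Martins. Finitely forcible
graph limits are universal. \emph{Advances in Mathematics}, 340:819--854, 2018.

\bibitem{gkk} R.~Glebov, T.~Klimo\v{s}ov\'a, and D.~Kr\'al'. Infinite-dimensional
finitely forcible graphon. \emph{Proceedings of the London Mathematical Society},
118:826--856, 2019.

\bibitem{gkv} R.~Glebov, D.~Kr\'al', and J.~Volec. Compactness and finite
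forcibility of graphons. \emph{Journal of the European Mathematical Society},
21:3199--3223, 2019.

\bibitem{gkp} A.~Grzesik, D.~Kr\'al', and O.~Pikhurko. Forcing generalised
quasirandom graphs efficiently. \emph{Combinatorics, Probability and Computing},
33:16--31, 2024.

\bibitem{klns} D.~Kr\'al', L.~M. Lov\'asz, J.~A. Noel, and J.~Sosnovec. Finitely
forcible graphons with an almost arbitrary structure. \emph{Discrete Analysis},
2020:9.

\bibitem{llj} Q.~Liu, J.~D. Lee, and M.~I. Jordan. A kernelized Stein discrepancy
for goodness-of-fit tests. In \emph{ICML 2016}.

\bibitem{lov12} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American
Mathematical Society, 2012.

\bibitem{ls08} L.~Lov\'asz and V.~T. S\'os. Generalized quasirandom graphs.
\emph{Journal of Combinatorial Theory, Series B}, 98:146--163, 2008.

\bibitem{ls11} L.~Lov\'asz and B.~Szegedy. Finitely forcible graphons.
\emph{Journal of Combinatorial Theory, Series B}, 101:269--301, 2011.

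\bibitem{syz} X.~Shu, J.~Yu, and J.~Zhang. Infinitesimal finite forcibility and
step kernels. arXiv:2608.21992, 2026.

\end{thebibliography}

\end{document}
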